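\documentclass[a4paper,11pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm, enumerate}

\newcommand{\im}{\operatorname{Im}}
\newcommand{\codim}{\operatorname{codim}}
\renewcommand{\setminus}{\smallsetminus}
\renewcommand{\vec}{\overrightarrow}
\def\F{\mathbb{F}}
\def\K{\mathbb{K}}
\def\calL{\mathcal{L}}
\def\calS{\mathcal{S}}
\def\lcro{\mathopen{[\![}}
\def\rcro{\mathclose{]\!]}}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{claim}{Claim}

\title{A direct proof that quasi-range-compatible affine maps
on large operator spaces are local}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\calS$ be an affine space of linear operators from $U$ to $V$, two vector
spaces of finite dimension over a field $\K$. A map $F : \calS \rightarrow V$ is
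quasi-range-compatible if $F(s) \in \im s$ for each operator $s$ whose range
avoids a given non-zero vector. De Seguins Pazzis proved that an affine map with
this property is the evaluation at a vector of $U$ as soon as
$\codim \calS \leq \dim V-2$ (or $\codim \calS \leq \dim V-3$ when $\K$ has two
elements), and that these bounds are optimal.

We give a short proof of this theorem, with no induction and no quotient operator
spaces. In a suitable basis, each coordinate of $F(s)$ is a function of the
matching row of $s$, and counting the equations of $\calS$ shows that these
functions coincide. The same proof covers the companion theorems on
quasi-range-compatible homomorphisms and on range-compatible affine maps.
\end{abstract}

\section{Introduction}

Throughout, $\K$ is a field, $U$ and $V$ are $\K$-vector spaces of finite
dimension, and $\calL(U,V)$ is the space of linear operators from $U$ to $V$.
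Consider a map $F : \calS \rightarrow V$ defined on a subset $\calS$ of
$\calL(U,V)$. One says that $F$ is \textbf{range-compatible} if
$F(s) \in \im s$ for every $s \in \calS$, and that $F$ is
\textbf{quasi-range-compatible} if some non-zero vector $d \in V$ satisfies
$$\forall s \in \calS, \quad d \not\in \im s \; \Rightarrow \; F(s) \in \im s.$$
In the latter case, $F$ is said to be quasi-range-compatible with respect to
$\K d$. Both properties hold for the \textbf{local} maps, namely the maps
$s \mapsto s(x)$ with $x \in U$.

The question is whether there are other examples when $\calS$ is large and $F$
is additive or affine. For range-compatible linear maps on the whole of
$\calL(U,V)$ there are none, a fact that goes back to Dieudonn\'e
\cite{Dieudonne}. De Seguins Pazzis reached the same conclusion for linear
subspaces of codimension at most $\dim V-2$, first for linear maps
\cite[Lemma 8]{dSPclass} and then for group homomorphisms \cite{dSPRC1}.
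Our subject is the main theorem of his article \cite{dSPquasi}, whose results
were designed for the study of spaces of matrices with bounded rank
\cite{dSPrevisited}.

\begin{theo}[Theorem 5.1 of \cite{dSPquasi}]\label{target}
Let $\calS$ be an affine subspace of $\calL(U,V)$, of codimension at most
$\dim V-2$ if $\# \K>2$, and at most $\dim V-3$ if $\# \K=2$.
The quasi-range-compatible affine maps on $\calS$ are all local.
\end{theo}

It comes with two companions.

\begin{theo}[Theorem 4.1 of \cite{dSPquasi}]\label{targethom}
If $\calS$ is a linear subspace of $\calL(U,V)$ that obeys the same bounds, the
quasi-range-compatible group homomorphisms on $\calS$ are all local.
\end{theo}

\begin{theo}[Theorem 3.1 of \cite{dSPquasi}]\label{targetRC}
Over any field, if $\calS$ is an affine subspace of $\calL(U,V)$ of codimension
at most $\dim V-2$, the range-compatible affine maps on $\calS$ are all local.
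\end{theo}

In \cite{dSPquasi}, Theorem \ref{target} is obtained by induction on $\dim V$,
after a study of rank $1$ operators has shown that $F$ descends to enough
quotients of $V$. That induction falls back on Theorem \ref{targethom}, which
takes a second induction on $\dim V$. The latter rests on the case
$\calS=\calL(U,V)$, which a third induction reduces to a case analysis for
$\dim U=1$. A covering lemma from another article is used along the way.

Here we prove the three theorems at once, from basic linear algebra alone.
The argument has three steps.
\begin{itemize}
\item Choose coordinates on $V$ in which every single row of $s \in \calS$ can be
prescribed at will. The $i$-th coordinate of $F(s)$ is then an additive function
$g_i$ of the $i$-th row.
\item If rows $i$ and $j$ can be prescribed simultaneously, then $g_i=g_j$ and
this function is linear.
\item Such pairs of rows form a connected graph, for otherwise $\calS$ would
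satisfy $\dim V-1$ independent equations.
\end{itemize}

The closest earlier argument is the proof of Lemma 8 of \cite{dSPclass}, where
consecutive rows are compared in a well-chosen basis, one column at a time,
within an induction on $\dim U$. The subspace $B$ of Section \ref{basissection}
is a device from that proof and from Lemmas 3.3 and 5.4 of \cite{dSPquasi}.
The row-by-row description of a range-compatible homomorphism is found in
\cite{dSPRC1}. The second step is a variant of the classical proof that an
additive map which stabilizes every line is a homothety. Our contribution is the
third step, together with the choice of basis that makes it available: it lets
us compare whole rows directly, and this removes all three inductions.

Section \ref{techniques} contains two lemmas on $\calS$, and Section
\ref{mainsection} derives Theorems \ref{target} to \ref{targetRC} from them.
Section \ref{criticalsection} is a complement, in which the same count gives the
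optimal bound for range-compatible affine maps when $\# \K>2$. We do not revisit
the results of \cite{dSPquasi} that describe non-local maps beyond the optimal
bounds.

\section{Row techniques}\label{techniques}

From now on, $\calS$ is a non-empty affine subspace of $\calL(U,V)$ with
translation vector space $S$. We put
$$n:=\dim V \quad \text{and} \quad c:=\codim \calS,$$
and we write $U^\star$ and $V^\star$ for the dual spaces of $U$ and $V$.

\subsection{Rows and relations}

Given a basis $(\varphi_1,\dots,\varphi_n)$ of $V^\star$, the \textbf{rows} of an
operator $s$ are the linear forms $s_i:=\varphi_i \circ s$. The map
$s \mapsto (s_1,\dots,s_n)$ identifies $\calL(U,V)$ with $(U^\star)^n$, and hence
the dual space of $\calL(U,V)$ with $U^n$.

\begin{Def}
A \textbf{relation} is a list $(u_1,\dots,u_n) \in U^n$ such that
$$\forall t \in S, \quad t_1(u_1)+\cdots+t_n(u_n)=0.$$
Its \textbf{support} is $\{i : u_i \neq 0\}$. A subset $I$ of $\lcro 1,n\rcro$ is
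\textbf{free} if $s \mapsto (s_i)_{i \in I}$ maps $\calS$ onto $(U^\star)^I$.
\end{Def}

The relations make up the annihilator of $S$, a vector space of dimension $c$.
The image of $\calS$ in $(U^\star)^I$ is a translate of the image of $S$, so its
codimension is the dimension of the space of relations supported in $I$.
In particular, \emph{$I$ is non-free if and only if it includes the support of a
non-zero relation}.

To bound $c$ from below, we shall use the triangular criterion: a list of
relations is linearly independent if the support of each one contains an index
that is absent from the supports of the previous ones.

\subsection{Choosing the basis}\label{basissection}

Call a form $\varphi \in V^\star$ \textbf{free} if $s \mapsto \varphi \circ s$
maps $\calS$ onto $U^\star$, and let $B$ be the span of the non-free forms.
Take a basis of $B$ that consists of non-free forms, and extend it to a basis of
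$V^\star$. For this basis, there are $\dim B$ relations whose supports are
distinct singletons. Hence
\begin{equation}\label{dimB}
\dim B \leq c.
\end{equation}

\begin{lemma}\label{basislemma}
Let $d \in V \setminus \{0\}$. If $c \leq n-2$, then $V^\star$ has a basis of
free forms that all take the value $1$ at $d$.
\end{lemma}

\begin{proof}
The affine hyperplane $A:=\{\varphi \in V^\star : \varphi(d)=1\}$ spans
$V^\star$. By \eqref{dimB}, it contains two forms $\alpha$ and $\beta$ that are
linearly independent modulo $B$. Any $\varphi \in A \cap B$ is a linear
combination of $\alpha$, $\beta$ and $\varphi+\alpha-\beta$, which all lie in
$A \setminus B$. Thus $A \setminus B$ spans $V^\star$, and we extract a basis
from it.
\end{proof}

\subsection{Free pairs and free triples}

\begin{lemma}\label{graphlemma}
Assume that the basis $(\varphi_1,\dots,\varphi_n)$ consists of free forms.
\begin{enumerate}[(i)]
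\item If $c \leq n-2$, the graph on $\lcro 1,n\rcro$ whose edges are the free
pairs is connected.
\item If $c \leq n-3$, every free pair is included in a free triple.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $\lcro 1,n\rcro$ splits into non-empty sets $I$ and $J$ with no
edge between them. Since singletons are free, each pair $\{i,j\}$ with $i \in I$
and $j \in J$ is exactly the support of some relation. Fix $a \in I$ and
$b \in J$, and list the $n-1$ pairs
\begin{equation}\label{list}
\{a,j\} \;\; (j \in J), \qquad \text{followed by} \qquad
\{i,b\} \;\; (i \in I \setminus \{a\}).
\end{equation}
Each of them contains an index that occurs in no earlier one. Hence $c \geq n-1$.

(ii) Suppose that a free pair $\{i,j\}$ lies in no free triple. For each of the
$n-2$ other indices $k$, some non-zero relation is supported in $\{i,j,k\}$, and
its support contains $k$ because $\{i,j\}$ is free. Hence $c \geq n-2$.
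\end{proof}

\section{Quasi-range-compatible semi-affine maps}\label{mainsection}

\subsection{Main result}

As in Remark 1 of \cite{dSPquasi}, we call $F : \calS \rightarrow V$
\textbf{semi-affine} if there is an additive map $\vec{F} : S \rightarrow V$ with
$F(s+t)=F(s)+\vec{F}(t)$ for all $s \in \calS$ and $t \in S$. Affine maps are
semi-affine, and so are group homomorphisms on linear subspaces. The next
statement therefore contains Theorems \ref{target}, \ref{targethom} and
\ref{targetRC}.

\begin{theo}\label{maintheo}
A semi-affine map $F : \calS \rightarrow V$ is local in each of the following
cases:
\begin{enumerate}[(a)]
\item $F$ is range-compatible and $c \leq n-2$;
\item $F$ is quasi-range-compatible, $c \leq n-2$ and $\# \K>2$;
\item $F$ is quasi-range-compatible and $c \leq n-3$.
\end{enumerate}
\end{theo}

The bounds of Theorems \ref{target} and \ref{targethom} cannot be raised, as we
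recall with the examples of \cite[Section 4.1]{dSPquasi}. Let $n \geq 2$, and
take non-zero vectors $x \in U$ and $d \in V$. Consider a linear subspace $W$ of
$V$ that contains $d$, and a linear map $\psi : W \rightarrow V$ such that
$$\psi(d) \not\in \K d \quad \text{and} \quad
\forall y \in W \setminus \K d, \; \psi(y) \in \K y.$$
On the space $\{s : s(x) \in W\}$, of codimension $n-\dim W$, the linear map
$s \mapsto \psi(s(x))$ is quasi-range-compatible with respect to $\K d$. It is
not local, because an operator $s$ with range $\K d$ and $s(x)=d$ is sent outside
of its range. Over any field one can take $W=\K d$, which gives codimension
$n-1$. Over $\F_2$ one can take a plane $W=\{0,e_1,e_2,d\}$ with $\psi(e_1)=e_1$
and $\psi(e_2)=0$, which gives codimension $n-2$.

\subsection{A lemma on single rows}

Let $F : \calS \rightarrow V$ be semi-affine. Call a form $\varphi \in V^\star$
\textbf{admissible} if
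$$\forall s \in \calS, \quad \varphi \circ s=0 \; \Rightarrow \; \varphi(F(s))=0.$$
If $F$ is range-compatible, all forms are admissible. If $F$ is
quasi-range-compatible with respect to $\K d$, every form with
$\varphi(d) \neq 0$ is admissible, since $\varphi \circ s=0$ then forces
$d \not\in \im s$.

\begin{lemma}\label{rowlemma}
If $\varphi$ is free and admissible, there is an additive map
$g : U^\star \rightarrow \K$ such that $\varphi(F(s))=g(\varphi \circ s)$ for all
$s \in \calS$. When $F$ is affine, $g$ is linear.
\end{lemma}

\begin{proof}
As $\varphi$ is free, some $s' \in \calS$ satisfies $\varphi \circ s'=0$, and
then $\varphi(F(s'))=0$. For $s=s'+t$ with $t \in S$, we thus have
$$\varphi \circ s=\varphi \circ t \quad \text{and} \quad
\varphi(F(s))=\varphi\bigl(\vec{F}(t)\bigr).$$
By admissibility, the additive map $\varphi \circ \vec{F}$ vanishes on the kernel
of the linear surjection $t \in S \mapsto \varphi \circ t \in U^\star$. It
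therefore factors through that surjection, which provides $g$. If $\vec{F}$ is
linear, so is $g$.
\end{proof}

\subsection{Proof of Theorem \ref{maintheo}}

Choose $d \neq 0$ such that $F$ is quasi-range-compatible with respect to $\K d$
(in case (a), any non-zero vector will do). Lemma \ref{basislemma} gives a basis
$(\varphi_1,\dots,\varphi_n)$ of free forms with $\varphi_i(d)=1$, and Lemma
\ref{rowlemma} gives additive maps $g_i : U^\star \rightarrow \K$ such that
$$\forall s \in \calS, \quad \varphi_i(F(s))=g_i(s_i).$$

Let $\{i,j\}$ be a free pair. We claim that
\begin{equation}\label{key}
\forall \lambda \in \K, \; \forall r \in U^\star, \quad
g_j(\lambda r)=\lambda\, g_i(r).
\end{equation}
Choose $s \in \calS$ with $s_i=r$ and $s_j=\lambda r$. The form
$\varphi:=\varphi_j-\lambda \varphi_i$ satisfies
$$\varphi \circ s=0, \qquad \varphi(d)=1-\lambda, \qquad
\varphi(F(s))=g_j(\lambda r)-\lambda\, g_i(r).$$
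If $\lambda \neq 1$, then $\varphi$ is admissible and \eqref{key} follows.
There remains the value $\lambda=1$.
\begin{itemize}
\item In case (a), $\varphi$ is admissible for that value as well.
\item In case (b), pick $\mu \in \K \setminus \{0,1\}$ and add up the identities
\eqref{key} for $\lambda=\mu$ and $\lambda=1-\mu$.
\item In case (c), Lemma \ref{graphlemma}(ii) gives a free triple $\{i,j,k\}$, so
we can choose $s$ with $(s_i,s_j,s_k)=(r,r,0)$. The form
$\varphi_j-\varphi_i+\varphi_k$ vanishes on $\im s$ and equals $1$ at $d$.
Hence it vanishes at $F(s)$, that is, $g_j(r)-g_i(r)=0$.
\end{itemize}
This proves \eqref{key}, which says that $g_i=g_j$ and that this map is linear.

By Lemma \ref{graphlemma}(i), the free pairs form a connected graph on
$n \geq 2$ vertices. Therefore $g_1,\dots,g_n$ are one and the same linear form
on $U^\star$, which is the evaluation at some $x \in U$. For all $s \in \calS$
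and all $i$, we get $\varphi_i(F(s))=s_i(x)=\varphi_i(s(x))$. Thus $F(s)=s(x)$.
\qed

\section{Range-compatible affine maps in codimension $n-1$}\label{criticalsection}

\subsection{The result}

When $\# \K>2$, the bound of Theorem \ref{targetRC} can be raised by one, and no
further \cite[Section 3.1]{dSPquasi}.

\begin{theo}[Theorem 3.2 of \cite{dSPquasi}]\label{criticaltheo}
If $\# \K>2$ and $c \leq n-1$, the range-compatible affine maps on $\calS$ are
all local.
\end{theo}

The proof in \cite{dSPquasi} relies on the classification of range-compatible
linear maps up to codimension $2n-3$ from \cite{dSPRC1}. We only need to find one
more relation in the list \eqref{list}.

\subsection{Proof of Theorem \ref{criticaltheo}}

Let $F$ be a range-compatible affine map on $\calS$. By \eqref{dimB}, $B$ is a
proper subspace of $V^\star$, so its complement includes a basis
$(\varphi_1,\dots,\varphi_n)$, made of free forms. Lemma \ref{rowlemma} yields
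vectors $x_1,\dots,x_n$ of $U$ such that $\varphi_i(F(s))=s_i(x_i)$ for all
$s \in \calS$. It suffices to show that these vectors are equal.

\begin{claim}\label{tworelations}
If $x:=x_i-x_j$ is non-zero, there are two linearly independent relations
supported in $\{i,j\}$.
\end{claim}

\begin{proof}
Otherwise, the set $\{(s_i,s_j) \mid s \in \calS\}$ has codimension at most $1$
in $(U^\star)^2$. It then includes an affine hyperplane
$$\bigl\{(r,r') : r(u)+r'(v)=\gamma\bigr\},
\quad \text{with $u \neq 0$ and $v \neq 0$.}$$
Indeed, in codimension $1$ the vectors $u$ and $v$ are non-zero because
$\varphi_j$ and $\varphi_i$ are free, and in codimension $0$ we can take $u=v=x$.
Using the admissible form $\varphi_j-\lambda \varphi_i$ and an operator with
$(s_i,s_j)=(r,\lambda r)$, we find
\begin{equation}\label{implication}
\forall \lambda \in \K \setminus \{0\}, \; \forall r \in U^\star, \quad
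r(u+\lambda v)=\gamma \; \Rightarrow \; r(x)=0.
\end{equation}
Since $\# \K>2$, some $\lambda \neq 0$ satisfies $u+\lambda v \neq 0$. For that
$\lambda$, \eqref{implication} puts an affine hyperplane of $U^\star$ inside a
linear one. The two must be equal, whence $\gamma=0$.

Now \eqref{implication} means that $x \in \K(u+\lambda v)$, so $u+\lambda v$ is a
non-zero multiple of $x$ for every $\lambda \neq 0$. Two values of $\lambda$ show
that $u$ and $v$ lie in $\K x$. As both are non-zero, $u+\lambda v=0$ for some
$\lambda \neq 0$, a contradiction.
\end{proof}

Suppose that the $x_i$'s are not all equal, and form the list \eqref{list} for
$I:=\{i : x_i=x_1\}$ and its complement $J$. By Claim \ref{tworelations}, we can
take two independent relations supported in the first pair, and one non-zero
relation supported in each later pair. As singletons are free, each later
relation has the whole pair as its support, and so involves a new index. These
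$n$ relations are linearly independent, against $c \leq n-1$. \qed

\begin{thebibliography}{9}

\bibitem{Dieudonne}
J. Dieudonn\'e,
{Sur une g\'en\'eralisation du groupe orthogonal \`a quatre variables.}
Arch. Math. {\bf 1} (1948), 282--287.

\bibitem{dSPrevisited}
C. de Seguins Pazzis,
{Large spaces of bounded rank matrices revisited.}
Linear Algebra Appl. {\bf 504} (2016), 124--189.

\bibitem{dSPquasi}
C. de Seguins Pazzis,
{Quasi-range-compatible affine maps on large operator spaces.}
Linear Multilinear Algebra {\bf 64} (2016), 1056--1085.
Statements are numbered as in arXiv:1505.02315.

\bibitem{dSPRC1}
C. de Seguins Pazzis,
{Range-compatible homomorphisms on matrix spaces.}
Linear Algebra Appl. {\bf 484} (2015), 237--289.

\bibitem{dSPclass}
C. de Seguins Pazzis,
{The classification of large spaces of matrices with bounded rank.}
Israel J. Math. {\bf 208} (2015), 219--259.

\end{thebibliography}
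\end{document}
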